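\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}
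\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Spin representations and superizations: a short proof]{Spin representations of the Heisenberg algebra\\ and superizations of Cahen-Wallach algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $\g_b$ be a Cahen-Wallach Lie algebra and $\heis$ its Heisenberg ideal. Santi classified the spin representations of $\heis$ by a case analysis modulo $8$, and deduced a description of spin representations and superizations of $\g_b$. We give an elementary proof which solves the commutation relations in all dimensions at once. A non-zero charge is shown to be a projection onto semi-spinors, up to a factor in $\R$, $\bC$ or $\bH$. The proof supplies two families which are missing from the original lists, and it extends two results from $\dim E=8$ to every dimension.

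\tableofcontents

\section*{Introduction}
Cahen-Wallach spaces are the indecomposable Lorentzian symmetric spaces with solvable transvection group (see \cite{CW}). One of them is a maximally supersymmetric background of $11$-dimensional supergravity (see \cite{FP}). This led Santi \cite{S} to ask how the transvection algebra
$$\g_b=\heis+\R\q,\qquad \heis=E^*+E+\R\p,$$
can be enlarged to a Lie superalgebra whose odd part is the spin module $S$. The same question for Poincar\'e algebras had been answered in \cite{AC}.

The central result of \cite{S} is the classification of the \emph{spin representations} of $\heis$, the representations on $S$ which extend the spin action of $E^*$ (Theorems 2.3 and 2.15--2.19 there; all numbers refer to the arXiv version). Its proof singles out a coordinate of $E$ and determines, case by case, the commutant of the even Clifford algebra of the remaining coordinates. This leads to systems of quadratic equations in four real, complex or quaternionic unknowns, which are solved one at a time.

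Section \ref{s2} proves the classification without these steps. The charge $\rho(\p)$ has a single non-zero block $z$. We observe that $z$ commutes with the even Clifford algebra. The Clifford relation then provides a solution of the Heisenberg relation, and centrality of $\p$ gives $zez=0$ for all $e\in E$ (Theorem \ref{main}). If $z\neq0$, its image must therefore be a module of semi-spinors, and the explicit lists follow (Theorem \ref{charged}).

The other principal theorems of \cite{S}, namely 3.4, 4.3, 4.5 and 5.1, are treated in Sections \ref{s3}--\ref{s5}. Two assertions which are proved there for $\dim E=8$ are obtained in every dimension: a non-zero charge forces the odd bracket of a superization of $\heis$ to vanish (Theorem \ref{odd}), and it occurs for $\g_b$ only if $b$ is a multiple of the metric (Theorem \ref{scalar}). Two lists of \cite{S} are incomplete, and we prove corrected statements. These are Theorem 2.19 and the module in Theorem 3.4 (see Remarks \ref{fix7} and \ref{fix8}).

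The closest later work is by Klinker (see \cite{K1} and the summary in \cite[\S4.2]{K2}). He describes the spin representations of the whole algebra $\g_b$ on complex spinors, as flat invariant connections. In that setting he finds that a non-zero charge is a multiple of a half-spinor projection and requires $b$ to be a multiple of the metric. No result of \cite{S,K1,K2} is used in our proofs. The matrix model, the notion of suitable map, the quadratic Clifford equation and the example in Theorem \ref{scalar} are taken from \cite{S}. The last steps of Theorems \ref{zero} and \ref{super} are essentially the direct computations given there.

\section{Preliminaries}
\subsection{Cahen-Wallach algebra}
Let $E$ be a real vector space of dimension $m\geq1$ with a positive definite scalar product $(\cdot,\cdot)$. In \cite{S} this dimension is called $n-1$. The Minkowski space $\gm=E+\R\p+\R\q$ carries the form which is $-(\cdot,\cdot)$ on $E$ and for which $\p,\q$ are isotropic, orthogonal to $E$ and of product $1$. Let $b=(B\cdot,\cdot)$, with $B$ symmetric and invertible, and let $E^*=\{e^*\mid e\in E\}$ be a second copy of $E$. The {\bf CW algebra} $\g_b=E^*+\gm$ has the non-zero brackets
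\begin{equation}\label{br}
[e^*,f]=(e,f)\p,\qquad [e^*,\q]=e,\qquad [\q,e]=(Be)^*\qquad(e,f\in E).
\end{equation}
The element $e^\flat$ of \cite{S} is our $(Be)^*$. With this choice the {\bf Heisenberg algebra} $\heis=E^*+E+\R\p$ does not involve $B$.

\subsection{Clifford theory}
Let $\Cl(E)$ be the Clifford algebra with relations $ef+fe=2(e,f)$, and let $\Cl^\circ(E)$ be its even part. Fix an irreducible real $\Cl(E)$-module $W$ and write $\K$ for its commutant, a division algebra. We use the following classical table (see \cite[Ch.~I, \S4]{LM}). Raising $m$ by $8$ tensors $\Cl(E)$ with $\R(16)$.
$$
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&8\\ \hline
\Cl(E)&\R\oplus\R&\R(2)&\bC(2)&\bH(2)&\bH(2)\oplus\bH(2)&\bH(4)&\bC(8)&\R(16)\\
\dim W&1&2&4&8&8&16&16&16\\
\K&\R&\R&\bC&\bH&\bH&\bH&\bC&\R
\end{array}
$$
Let $e_1,\dots,e_m$ be an orthonormal basis. The volume element $\omega=e_1\cdots e_m$ satisfies $\omega^2=(-1)^{m(m-1)/2}$ and $\omega e=(-1)^{m-1}e\omega$.

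The {\bf Schur algebra} $\cC$ is the commutant of $\Cl^\circ(E)$ in $\End W$. A non-zero vector $e$ is invertible, with $e^{-1}$ proportional to $e$. Hence $x\in\End W$ lies in $\cC$ if and only if $\bar x:=exe^{-1}$ is independent of $e\neq0$. The bar is an involutive automorphism of $\cC$ with fixed algebra $\K$, and
$$ex=\bar xe,\qquad xe=e\bar x\qquad(x\in\cC,\ e\in E).$$

\subsection{Spin representation in Lorentzian signature}
The irreducible module of $\Cl(\gm)$ is $S=W\oplus W$. We write its elements as columns with entries $s_-,s_+$. Clifford multiplication by $\p$, $\q$ and $e$ is given by
\begin{equation}\label{model}
\mat0{2\sqrt2}00,\qquad\mat00{-1/\sqrt2}0,\qquad\mat{-e}00e .
\end{equation}
An element $v\wedge w\in\so(\gm)$ acts on $S$ as $\frac14[v,w]$. By \eqref{br}, $e^*$ acts on $\gm$ as $\p\wedge e$, so it acts on $S$ as
$$N(e)=\sqrt2\mat0e00 .$$

\begin{definition}[\cite{S}]
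Let $\g_0$ be $\heis$ or $\g_b$. A {\bf spin representation} of $\g_0$ is a representation $\rho$ on $S$ with $\rho(e^*)=N(e)$. Its {\bf charge} is $\rho(\p)$. A {\bf superization} of $\g_0$ is a Lie superalgebra $\g_0+S$ in which $\g_0$ acts on the odd part $S$ by a spin representation. It is {\bf odd-commutative} if $[S,S]=0$. For $\g_0=\g_b$, it has {\bf translational supersymmetry} if $[S,S]\subseteq\gm$.
\end{definition}

\subsection{Semi-spinors}
One says that {\bf semi-spinors exist} if $S$ is reducible under $\so(\gm)$. By a {\bf grading} of $W$ we mean an involution $\eps\in\End W$ which anticommutes with $E$. We then put $\pi^\pm=\frac12(1\pm\eps)$ and $W^\pm=\pi^\pm W$, so that $\overline{\pi^\pm}=\pi^\mp$. The next lemma is standard.

\begin{lemma}\label{grading}
Each $\Cl^\circ(E)$-submodule $U\neq0,W$ equals $W^+$ for exactly one grading. Semi-spinors exist if and only if $W$ has a grading, and this happens if and only if $m\equiv0,4,6,7\pmod 8$.
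\end{lemma}
\begin{proof}
The space $eU$ does not depend on $e\neq0$. Both $U+eU$ and $U\cap eU$ are $\Cl(E)$-submodules, so $W=U\oplus eU$. This proves the first claim.

By \eqref{model}, the image of $\so(\gm)$ is generated by the matrices $\smat100{-1}$, $\smat0e00$ and $\smat00e0$. Its invariant subspaces are thus the spaces $eU\oplus U$, with $U$ any $\Cl^\circ(E)$-submodule. This gives the first equivalence.

A grading is the action of an $(m+1)$-st Clifford generator. So it can exist only if $\dim W$ is the same for $m$ and $m+1$, which means $m\equiv0,4,6,7$. In these cases $\Cl(E)$ is simple, so an irreducible module for $m+1$ does restrict to $W$.
\end{proof}

Fix a grading. If $\bar x=-x$ then $x\eps\in\K$. Hence $\cC=\K\oplus\K\eps$, and each element of $\cC$ can be written uniquely as
\begin{equation}\label{schur}
k\pi^++l\pi^-\qquad(k,l\in\K).
\end{equation}
Conjugation by $\eps$ splits $\K$ as $\K_0\oplus\K_1$, where $\K_0$ preserves $W^\pm$ and $\K_1$ interchanges them. We write $k=k_0+k_1$ accordingly. For even $m$ the gradings are the elements $u\omega$ with $u\in\K$ and $u^2=\omega^2$. For odd $m$ a grading anticommutes with $\omega\in\K$. This gives the following table, in which $J$ is one fixed grading.
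\begin{equation}\label{tab}
\begin{array}{c|l|c|c}
m\bmod 8&\text{gradings}&\K_0&\K_1\\ \hline
0&\pm\omega&\R&0\\
4&\pm\omega&\bH&0\\
6&u\omega,\quad u\in\Im\bH,\ |u|=1&\R+\R u&u^\perp\subset\Im\bH\\
7&uJ,\quad u\in\bC,\ |u|=1&\R&\R\omega
\end{array}
\end{equation}

\section{Spin representations of the Heisenberg algebra}\label{s2}
\subsection{The general solution}
Let $A,D\in\Hom(E,\End W)$. Following \cite{S}, we call $T\in\Hom(E,\End W)$ {\bf suitable} for $(A,D)$ if $A(e)T(f)-T(f)D(e)$ is symmetric in $e$ and $f$. This condition is linear in $T$.

\begin{theorem}\label{main}
The spin representations of $\heis$ are exactly the maps
$$\rho(e^*)=N(e),\qquad\rho(\p)=2\sqrt2\mat0z00,\qquad\rho(e)=\mat{A(e)}{T(e)}0{D(e)},$$
\begin{equation}\label{AD}
A(e)=\overline{\delta(e)}-ze,\qquad D(e)=\delta(e)+ez,
\end{equation}
where $T$ is suitable, and $z\in\cC$ and $\delta\in\Hom(E,\cC)$ satisfy
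\begin{equation}\label{cond}
z\bar z=0,\qquad\overline{\delta(e)}\,z=z\,\delta(e),\qquad[\delta(e),\delta(f)]=0\qquad(e,f\in E).
\end{equation}
\end{theorem}
\begin{proof}
In a spin representation $0=[N(f),[N(f),\rho(e)]]=-2N(f)\rho(e)N(f)$, so the lower left block of $\rho(e)$ vanishes. Hence $\rho(e)$ and $\rho(\p)=[N(e_1),\rho(e_1)]$ have the displayed shape, for some $A,T,D$ and some $z\in\End W$. For matrices of this shape, three relations remain to be imposed.

\emph{The relation $[f^*,e]=(e,f)\p$} reads
\begin{equation}\label{lin}
fD(e)-A(e)f=2(e,f)z .
\end{equation}
Let $e,f$ be orthonormal, and put $j=fe$ and $y=eD(e)$. Equation \eqref{lin} gives $A(e)=fD(e)f$, and then
$$2z=eD(e)-A(e)e=y-jyj .$$
Since $j^2=-1$, the right side commutes with $j$. Thus $z\in\cC$ (for $m=1$ there is nothing to prove). It follows that $fez+zef=2(e,f)z$, so $A(e)=-ze$, $D(e)=ez$ is a solution of \eqref{lin}. The homogeneous equation says that $fD(e)f^{-1}=A(e)$ for all $f\neq0$, that is, $D(e)\in\cC$ and $A(e)=\overline{D(e)}$. So \eqref{AD} is the general solution.

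\emph{The relation $[e,\p]=0$} reads $A(e)z=zD(e)$, or
$$2z\bar z\,e=\overline{\delta(e)}\,z-z\,\delta(e).$$
For $e,f$ orthonormal, the left side anticommutes with $fe$ and the right side commutes with it. Hence both sides vanish. This is also true for $m=1$, where $W=\R$ and the right side is zero. We obtain the first two conditions in \eqref{cond}.

\emph{The relation $[e,f]=0$.} By these two conditions, $zez=0$, $\delta(f)$ commutes with $ez$, and $\overline{\delta(f)}$ commutes with $ze$. The diagonal blocks of $[\rho(e),\rho(f)]$ are therefore $\overline{[\delta(e),\delta(f)]}$ and $[\delta(e),\delta(f)]$. The upper right block vanishes for all $e,f$ exactly when $T$ is suitable.
\end{proof}

\subsection{Zero charge representations}
Putting $z=0$ gives \cite[Theorem 2.3]{S}.

\begin{corollary}
The zero charge spin representations of $\heis$ are in bijection with the pairs $(A,T)$ in which $A\in\Hom(E,\cC)$ has commuting values and $T$ is suitable for $(A,\bar A)$.
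\end{corollary}

\subsection{Non-zero charge representations}
\begin{theorem}\label{charged}
The algebra $\heis$ has spin representations of non-zero charge if and only if semi-spinors exist, that is, if and only if $m\equiv0,4,6,7\pmod8$. The solutions of \eqref{cond} with $z\neq0$ are
\begin{equation}\label{normal}
z=h\pi^+,\qquad\delta(e)=k(e)\pi^++hk_0(e)h^{-1}\pi^-,
\end{equation}
where $\pi^\pm$ come from a grading, $0\neq h\in\K_0$, and $k\in\Hom(E,\K)$ satisfies
\begin{equation}\label{rank}
\dim\Im k(E)\leq1\qquad\text{or}\qquad\Im k(E)\subseteq\K_1 .
\end{equation}
Here $\Im$ is the imaginary part. The grading, $h$ and $k$ are uniquely determined.
\end{theorem}
\begin{proof}
Let $z\neq0$. The condition $z\bar z=0$ means $zez=0$, so $z$ annihilates $ezW$. Thus $zW$ is a $\Cl^\circ(E)$-submodule different from $0$ and $W$. By Lemma \ref{grading} it is $W^+$ for a unique grading. Now $z$ preserves $W^+$ and annihilates $W^-$, and $\bar z$ does the opposite. Hence $h=z+\bar z$ lies in $\K_0$ and $z=h\pi^+$. Conversely, every such $z$ satisfies $z\bar z=0$, and with $\delta=0$, $T=0$ it gives a representation.

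Write $\delta=k\pi^++l\pi^-$ as in \eqref{schur}. Then
$$\bar\delta z=lh\pi^+,\qquad z\delta=hk_0\pi^++hl_1\pi^- .$$
So the second condition in \eqref{cond} is equivalent to $l=hk_0h^{-1}$.

It remains to see when the values of $\delta$ commute. If $\K_1=0$, they commute exactly when those of $k$ do, that is, when $\dim\Im k(E)\leq1$. If $\K_1\neq0$, then $\K_0$ is commutative by \eqref{tab}, so $\delta=k_0+k_1\pi^+$. Any product of two elements of $\K_1\pi^+$ is zero. For $m\equiv7$ the map $k_0$ is real, so both commutativity and \eqref{rank} are automatic. For $m\equiv6$ write $\Im k_0(e)=\lambda(e)u$. Then
$$[\delta(e),\delta(f)]=2u\big(\lambda(e)k_1(f)-\lambda(f)k_1(e)\big)\pi^+ .$$
This vanishes if and only if $\lambda=0$ or $k_1=\lambda\mu$ for a fixed $\mu\in\K_1$, which is \eqref{rank}.
\end{proof}

\begin{remark}
The first assertion contains \cite[Theorem 2.15]{S}. The lists of \cite[Theorems 2.16--2.19]{S}, written there with parameters $h_1,\dots,h_4$, result from substituting \eqref{tab} in \eqref{normal}. In each case $h_1=h$.
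\begin{itemize}
\item[$m\equiv0$:] $h_3=2k$.
\item[$m\equiv4$:] $h_3=k+k'$ and $h_4=\pm(k-k')$, where $k'=hkh^{-1}$. The identity $k'h=hk$ gives $(\Re h)h_4=\mp\Im h\times\Im h_3$. If $\Re h\neq0$, then $k\mapsto h_3$ is bijective, and this is the first family. If $\Re h=0$, then $h_3$ and $\pm h_4$ are the components of $2k$ along $\R+\R h$ and its orthogonal complement, and this is the second.
\item[$m\equiv6$:] $h_2=hu$, $h_3=2k_0+k_1$ and $h_4=u\times\Im h_3$. The two families are the cases $h_2\notin\R$ and $h_2\in\R$.
\item[$m\equiv7$:] $h_4=-hu$ and, if $k$ is real, $h_3=2k$.
\end{itemize}
\end{remark}

\begin{remark}\label{fix7}
For $m\equiv7$, \cite[Theorem 2.19]{S} lists only the solutions with $k$ real. The others are discarded in a step whose details are omitted there, but they do exist. For any non-zero $\lambda\in\Hom(E,\R)$, take $z=\pi^+$, $\delta(e)=\lambda(e)\omega\pi^+$ and $T=0$. Since $\pi^+\omega\pi^+=0$, every product occurring in \eqref{cond} is zero.
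\end{remark}

\section{Superizations of the Heisenberg algebra}\label{s3}
\subsection{The odd bracket}
As in \cite[Proposition 3.6]{S}, which treats $m=8$, the obstruction is the identity $[[s,s],s]=0$. Equivariance of the bracket is not needed.

\begin{theorem}\label{odd}
In every dimension, a superization of $\heis$ with non-zero charge is odd-commutative.
\end{theorem}
\begin{proof}
Use the notation of \eqref{normal}. Let $s\in S$ be such that $v=h\pi^+s_+\neq0$. We claim that an element $f^*+e+t\p$ which annihilates $s$ is zero.

The lower entry of its action on $s$ gives $ev+\delta(e)s_+=0$. The $W^+$-component of this equation is $k_0(e)\pi^+s_+=0$, so $k_0(e)=0$. What is left is $ev=\mu v$, with $\mu=-k_1(e)h^{-1}\in\K_1$. Applying $e$ gives $(\mu-|e|)(\mu+|e|)v=0$. As $\K$ is a division algebra, $\mu=\pm|e|$ lies in $\K_0\cap\K_1=0$, so $e=0$. The upper entry now gives $fs_++2tv=0$. Its $W^-$-component shows that $f=0$, and then $t=0$.

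Since $[s,s]$ annihilates $s$, it vanishes for $s$ in a dense subset of $S$. Hence $[S,S]=0$.
\end{proof}

\subsection{Suitable maps}
By Theorem \ref{odd}, a non-zero charge superization of $\heis$ is the same thing as a non-zero charge spin representation. Let $\Sym E$ be the space of symmetric endomorphisms of $E$. We extend endomorphisms of $W^\pm$ by zero on $W^\mp$.

\begin{theorem}\label{suit}
Let $m\equiv0\pmod8$, and fix the grading and $h\neq0$. The superizations of $\heis$ with $z=h\pi^+$ are in bijection with the elements $(k,F,M,V)$ of the $\so(E)$-module
\begin{equation}\label{module}
\Hom(E,\R)\oplus\Hom(E,\End W^+)\oplus\Sym E\oplus\mathfrak{sl}(W^-),
\end{equation}
by means of $\delta=k$ and $T(e)=F(e)+M(e)+Ve+eV$.
\end{theorem}
\begin{proof}
Here $\delta=k$ is real. So $T$ is suitable if and only if $e\pi^-T(f)+T(f)e\pi^+$ is symmetric. For the stated $T$ this expression is $2(e,M(f))\pi^++eVf+fVe$, which is symmetric. Suppose that the stated $T$ is zero. Then $F=0$. Evaluating on eigenvectors of $M$ shows that $V=-\lambda$ on $W^-$ for each eigenvalue $\lambda$. Since $V$ is traceless, $V=0$ and $M=0$.

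It remains to bound the dimension of the space of suitable maps. Put $T_i^{ab}=\pi^aT(e_i)\pi^b$. The blocks $T_i^{++}$ are accounted for by $F$. On $W^-$, suitability gives $e_iT^{--}_j=e_jT^{--}_i$, or $e_iT^{--}_i=-e_jT^{--}_j$ for $i\neq j$. Using three indices, we get $T_i^{--}=0$. For the elements $x_i=e_iT_i^{-+}$ and $y_i=T_i^{+-}e_i$ of $\End W^+$, suitability gives
\begin{equation}\label{xy}
e_ie_j(x_i+x_j)=(y_i+y_j)e_ie_j\qquad(i\neq j).
\end{equation}

We have $\Cl^\circ(E)=\End W^+\oplus\End W^-$, and $\omega=\pm1$ on $W^+$. So $\End W^+$ has a basis of $d=2^{m-2}$ Clifford monomials $e_I$, one for each unordered partition $\{I,I^c\}$ of $\{1,\dots,m\}$ into parts of even size. The monomial $e_I$ commutes with $e_ie_j$ if $i,j$ lie in the same part, and anticommutes with it otherwise. Let $\xi_i$ and $\eta_i$ be the coefficients of $e_I$ in $x_i+y_i$ and $x_i-y_i$. Then \eqref{xy} says that
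$$\xi_i=-\xi_j\ \text{ for $i,j$ in different parts},\qquad\eta_i=-\eta_j\ \text{ for $i\neq j$ in the same part}.$$
Thus $\xi$ has $m$ free parameters if a part is empty, and one otherwise. The vector $\eta$ vanishes on parts with more than two elements, and has one parameter on a part with two. The total over all partitions is
$$m+(d-1)+\tbinom m2=\dim\Sym E+\dim\mathfrak{sl}(W^-).$$
Hence there are no other suitable maps.
\end{proof}

\begin{remark}\label{fix8}
Let $m=8$, and write $R(\Lambda)$ for the irreducible module of highest weight $\Lambda$. There are the standard decompositions $\End W^\pm=\R\oplus\Lambda^2E\oplus\Lambda^4_\pm E$, $\Sym E=\R\oplus R(2\pi_1)$ and $E\otimes\Lambda^2E=E\oplus\Lambda^3E\oplus R(\pi_1+\pi_2)$. They turn \eqref{module} into
$$\Big(E^{\oplus3}\oplus\R\oplus R(2\pi_1)\oplus R(\pi_1+\pi_2)\oplus\Lambda^3E\oplus\Lambda^2E\oplus\Lambda^4_-E\Big)\oplus\big(E\otimes\Lambda^4_+E\big).$$
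The first bracket, of dimension $339$, is the module stated in \cite[Theorem 3.4]{S}. The second is missing there. That the list must be larger can be seen directly: the block $T^{++}$ does not occur in the suitability condition, and it alone has $512$ parameters.
\end{remark}

\section{Spin representations of the Cahen-Wallach algebra}\label{s4}
\subsection{The extension problem}
\begin{lemma}\label{ext}
The representation given by $(z,\delta,T)$ extends to $\g_b$ with $\rho(\q)=Q=\smat{c_1}{c_3}{c_0}{c_2}$ if and only if, for all $e\in E$,
\begin{gather}
\delta=0,\qquad\sqrt2\,c_0=-\bar z,\qquad T(e)=\sqrt2\,(ec_2-c_1e),\label{e1}\\
c_0ec_0=0,\qquad er=2c_1ec_0,\qquad re=2c_0ec_2,\label{e2}\\
(c_1^2+c_3c_0)e-2c_1ec_2+e(c_0c_3+c_2^2)=-Be,\label{e3}
\end{gather}
where $r=c_0c_1+c_2c_0$.
\end{lemma}
\begin{proof}
We need $[N(e),Q]=\rho(e)$ and $[Q,\rho(e)]=N(Be)$. By the Jacobi identity, these imply that $Q$ commutes with $\rho(\p)=[N(e_1),\rho(e_1)]$.

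The upper right block of the first relation is the formula for $T$. With $y=\sqrt2c_0+\bar z$, its diagonal blocks are $\overline{\delta(e)}=ey$ and $\delta(e)=-ye$. Conjugating the latter by $e$ gives $\overline{\delta(e)}=-ey$, so $y=0$ and $\delta=0$. The second relation then becomes
$$Q^2N(e)-2QN(e)Q+N(e)Q^2=-N(Be),$$
and its four blocks are \eqref{e2} and \eqref{e3}.
\end{proof}

\subsection{Zero charge representations}
\begin{theorem}\label{zero}
The zero charge spin representations of $\g_b$ are given by
$$\rho(e)=\sqrt2\mat0{ec_2-c_1e}00,\qquad\rho(\q)=\mat{c_1}{c_3}0{c_2},$$
where $c_1,c_2,c_3\in\End W$ are subject only to the {\bf quadratic Clifford equation}
\begin{equation}\label{quad}
c_1^2e-2c_1ec_2+ec_2^2=-Be\qquad(e\in E).
\end{equation}
Those for which $\rho(\gm)$ lies in the image of $\Cl(\gm)$ are the ones defined by triples in $\Cl(E)$ which solve \eqref{quad} in $\Cl(E)$. Two such triples give the same representation if and only if they agree modulo the annihilator of $W$.
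\end{theorem}
\begin{proof}
Put $z=0$ in Lemma \ref{ext}. Then $c_0=0$ and $A=D=0$. So every $T$ is suitable, \eqref{e2} holds, and \eqref{e3} is \eqref{quad}.

By \eqref{model}, the image of $\Cl(\gm)$ consists of the matrices with entries in the image of $\Cl(E)$. So we only have to lift \eqref{quad} to $\Cl(E)$. This is immediate if $W$ is faithful. Otherwise $m\equiv1\pmod4$, the odd element $\omega$ acts as $\pm1$, and the annihilator $(1\mp\omega)\Cl(E)$ contains no non-zero odd element. We can then lift $c_1,c_2$ to even elements. Both sides of \eqref{quad} are odd, so they are equal in $\Cl(E)$.
\end{proof}

The second half of this theorem is \cite[Theorem 4.3]{S}, where the condition on $\rho(\gm)$ is a standing assumption.

\subsection{Non-zero charge representations}
For $m=8$ the next theorem is \cite[Theorem 4.5]{S}, where $B$ is normalized so that a scalar $B$ equals $\pm1$.

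\begin{theorem}\label{scalar}
The algebra $\g_b$ has a spin representation of non-zero charge if and only if semi-spinors exist and $B$ is a scalar $\beta$. In that case every grading gives one, namely
$$\rho(\p)=4\mat0{\pi^+}00,\qquad\rho(e)=\sqrt2\mat{-e\pi^-}00{e\pi^+},\qquad\rho(\q)=\mat0\beta{-\pi^-}0 .$$
\end{theorem}
\begin{proof}
The example has $z=\sqrt2\pi^+$, $\delta=0$ and $T=0$. It satisfies \eqref{e1}--\eqref{e3} because $\pi^-e\pi^-=0$ and $\pi^-e+e\pi^-=e$.

Conversely, let $z\neq0$. Then semi-spinors exist by Theorem \ref{charged}, and $c_0\neq0$. Consider the left ideal $\mathcal I=(\End W)c_0$. The second equation of \eqref{e2} shows that $r\in\mathcal I$, so $c_0c_1\in\mathcal I$. The third then shows that for each $x\in\mathcal I$ there is $x'\in\mathcal I$ with $xec_2=x'e$ for all $e$. Multiplying \eqref{e3} on the left by $c_0$, and using $c_0ec_0=0$, we get
$$c_0(c_1^2+c_3c_0)e-2(c_0c_1)ec_2+c_0ec_2^2=-c_0(Be).$$
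By what was just shown, each term on the left is a fixed endomorphism times $e$. So $c_0(Be)=ae$ with $a$ independent of $e$. Taking eigenvectors, we find $\beta c_0=a$ for every eigenvalue $\beta$ of $B$. Hence $B$ has only one eigenvalue.
\end{proof}

\section{Superizations of the Cahen-Wallach algebra}\label{s5}
Let $\mathcal B$ be the space of bilinear forms $\gamma$ on $W$ with $\gamma(ew,w)=0$ for all $e\in E$ and $w\in W$.

\begin{theorem}\label{super}
The zero charge superizations of $\g_b$ with translational supersymmetry are in bijection with the following data: a triple $(c_1,c_2,c_3)$ in $\End W$ solving \eqref{quad}, a form $\gamma\in\mathcal B$ and a symmetric bilinear form $\theta$ on $W$, such that
\begin{equation}\label{comp}
\gamma(c_1v,w)+\gamma(v,c_2w)=0,\qquad\gamma(c_3w,w)+\theta(c_2w,w)=0\qquad(v,w\in W).
\end{equation}
The action on $S$ is that of Theorem \ref{zero}, and
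$$[s,s]=\big(2\gamma(s_-,s_+)+\theta(s_+,s_+)\big)\p .$$
A superization with translational supersymmetry and non-zero charge is odd-commutative.
\end{theorem}
\begin{proof}
The space $[S,S]$ is an ideal of $\g_b$ contained in $\gm$. Let $x=e+t\p+t'\q$ belong to it. Then $[\q,x]=(Be)^*$ and $[\q,[f^*,x]]=t'(Bf)^*$ lie in $\gm\cap E^*=0$, so $x\in\R\p$. In particular $\heis+S$ is a superization of $\heis$, and the last assertion follows from Theorem \ref{odd}.

Now let the charge be zero, and write $[s,s']=\Gamma(s,s')\p$ with
$$\Gamma(s,s)=\kappa(s_-,s_-)+2\gamma(s_-,s_+)+\theta(s_+,s_+),$$
where $\Gamma$, $\kappa$ and $\theta$ are symmetric. The Jacobi identity for three odd elements holds because $\rho(\p)=0$. Since $E^*$ and $\q$ generate $\g_b$, the only requirements are $\Gamma(N(e)s,s)=0$ and $\Gamma(\rho(\q)s,s)=0$. The first reads $\kappa(es_+,s_-)+\gamma(es_+,s_+)=0$, so it means that $\kappa=0$ and $\gamma\in\mathcal B$. The second then reads
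$$\gamma(c_1s_-+c_3s_+,s_+)+\gamma(s_-,c_2s_+)+\theta(c_2s_+,s_+)=0,$$
which is \eqref{comp}.
\end{proof}

\begin{remark}
To obtain the form of \cite[Theorem 5.1]{S}, lift the triple as in Theorem \ref{zero}, polarize \eqref{comp}, and describe $\mathcal B$ as follows. A form lies in $\mathcal B$ if and only if $\gamma(ew,ev)=-\gamma(v,w)$ for all unit vectors $e$. Applying this twice shows that $\gamma$ is invariant under the spin group. By \cite{AC}, the invariant forms have a basis of admissible forms. Each of these satisfies $\gamma(ev,w)=\tau\gamma(v,ew)$ and $\gamma(v,w)=\sigma\gamma(w,v)$ for some signs $\tau,\sigma$, and hence $\gamma(ew,ev)=\tau\sigma\gamma(v,w)$. So $\mathcal B$ is the span of the admissible forms with $\tau\sigma=-1$.
\end{remark}

\end{document}
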